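\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\noi}{\vspace{12pt}\noindent}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Di}{\slashed{\nabla}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\begin{document}
\title{\Large\bf The Superfield Path Integral at Finite $\hbar$:\\
Exact Reduction of Mixed and Reducible Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superfield phase space path integral of Batalin, Bering and Damgaard
is known to generate the canonical measure at a formal level. We regulate
it by superfield kinetic terms and prove that, at fixed $\hbar$, it
converges to quantum evolution on the reduced phase space. The symplectic
form need be neither exact nor K\"ahler. The constraints may be any regular
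bosonic set with compact gauge orbits and a smooth quotient. They may be
reducible to any finite stage, and they need not be separated into first
and second class. No measure factors or gauge conditions are inserted. For
a compact second class surface the partition function converges as well,
and the Pfaffian measure is its leading term in $\hbar$.
\end{abstract}

\newpage

\noi
{\em 1.\ Introduction}.
Batalin, Bering and Damgaard \cite{super,BBD} have proposed to quantize a
Hamiltonian system in terms of superfields and an odd derivative,
\beq
z^A(t,\theta)=z_0^A(t)+\theta z_1^A(t)~,\qquad
D=\partial_\theta+\theta\partial_t~.
\eeq
In Ref.~\cite{BBD} they integrated these superfields with a flat measure.
They found that the superpartners supply the Liouville factor
${\rm Pf}(\omega)$ and, for irreducible second class constraints, the
factor $\delta(\Phi){\rm Pf}\{\Phi,\Phi\}$ of Ref.~\cite{sen}. The
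formalism has since been related to antifields, applied to gauged second
class systems, and extended to any number of supercharges \cite{later}.
In these works one formal path integral is reduced to another. It is left
open whether the integrals exist, and what they compute on a curved phase
space.

\noi
Our aim is to answer both questions. We add kinetic terms for the
superfields, which make the integral well defined, and then remove them at
fixed $\hbar$. The main result, \eq{main}, identifies the limit with an
evolution operator on the zero modes of the Dirac operator of the reduced
phase space. It covers several cases outside Ref.~\cite{BBD}: non-exact
symplectic forms, bundle-valued constraints, unseparated mixtures of first
and second class constraints, and reducible constraints. A second result,
\eq{Z}, gives the partition function.

\noi
Regulating a phase space integral by a Wiener measure is an idea of
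Daubechies and Klauder \cite{DK}. Convergence theorems for unconstrained
K\"ahler manifolds are given in Refs.~\cite{kahler}. Constraints and general
symplectic forms have been approached in that scheme through conversion and
projection operators \cite{KS}, and through Wiener measures on the
constraint surface \cite{Ana}. Our regulator is the supersymmetric sigma
model of Refs.~\cite{AG}. We adapt the localization method of Witten and of
Bismut and Lebeau \cite{loc} in Sections 6 and 9, and the adiabatic limit
of Bismut and Cheeger \cite{BC} in Section 7. The quantization that emerges
is the Dirac--Toeplitz one of Refs.~\cite{BU,MM}. What is new, to our
knowledge, is the proof that a single superfield integral carries out the
whole reduction, including the real time dynamics.

\noi
{\em 2.\ Symplectic Structure and Constraints}.
We write $z=(x,\xi)$, and take all data to be smooth. The even variables
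$x^i$ are coordinates on a manifold $M$ with a closed two-form
$\omega_{ij}=\partial_iV_j-\partial_jV_i$, where $V$ need only exist
locally. The odd variables $\xi^a$, such as ghosts, are even in number and
have a constant non-degenerate metric $\eta_{ab}$. They are represented by
matrices with $\hat\xi^a\hat\xi^b+\hat\xi^b\hat\xi^a=-i\hbar\eta^{ab}$ on a
finite-dimensional graded space $W$, which we give an auxiliary positive
inner product.

\noi
As in Ref.~\cite{BBD}, an odd function $\Omega(z)$ and an even function
$H(z)$ are combined into $Q=\Omega+\theta H$. For the corresponding matrices
on $W$ we assume
\beq
\hat H=H_0+\hat H_1~,\qquad H_0(x)~\mbox{a real function}~,\qquad
\hat\Omega(x),~\hat H_1(x)~\mbox{bounded}~.
\label{hyp}
\eeq
Neither hermiticity nor nilpotency of $\hat\Omega$ is required.

\noi
The constraints form a section $\Phi(x)$ of a real vector bundle $E$, with
zero set $\Sigma$. Until Section 8 they are irreducible: $\nabla\Phi$ maps
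the normal bundle $N$ of $\Sigma$ isomorphically onto $E$. The gauge
directions are the null vectors of $\omega|_\Sigma$. We assume that they
form the vertical bundle $K$ of a fibration
\beq
q:~\Sigma\longrightarrow\Gamma
\eeq
with compact connected fibres, and that $H$ and $\Omega$ are constant along
these fibres. Thus $\Gamma$ is the reduced phase space. For second class
constraints, $K=0$ and $\Gamma=\Sigma$. First class constraints may either
be included in $\Phi$, with no assumption on their algebra, or be encoded
in a BRST charge $\Omega$ \cite{BFV}.

\noi
The regulator needs metrics. Choose a complete metric $g_\Gamma$, a metric
$g_K$ on $K$, and a complement to $K$ in $T\Sigma$. For each $\epsilon>0$
let $g$ be a complete metric on $M$ with
\beq
g|_\Sigma=q^*g_\Gamma+\epsilon^2g_K~.
\label{metric}
\eeq
Give $K$ the projected Levi-Civita connection, which does not depend on
$\epsilon$, and extend it to a Euclidean bundle with connection over $M$.
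Give $E$ any metric and compatible connection. If $K=0$, any complete
metric on $M$ will do. In general all these data exist once $M$ is replaced
by a tubular neighbourhood of $\Sigma$, identified with $N$.

\noi
Finally, let $L$ be the line bundle with connection $d-iV/\hbar$, and let
${\sf S}(\cdot)$ denote spinors. The quantization condition is that
\beq
\cS={\sf S}(TM\oplus E\oplus K)\otimes L\otimes W
\label{bundle}
\eeq
exist globally as a graded Hermitian bundle with connection. The first two
factors need only exist locally. For symplectic $M$ and trivial $E$ and $K$
this means that $[\omega/2\pi\hbar]+\frac12c_1(M)$ is integral. If
$K\neq0$ we also need a Bohr--Sommerfeld condition on the gauge orbits,
stated in Section 7.

\noi
{\em 3.\ The Action}.
Let $\lambda$ be an odd superfield with values in $E\oplus K$. We consider
\beq
\int[dz][d\lambda]~\exp\Big[\frac i\hbar S-S_{\rm reg}\Big]~,
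\label{pathint}
\eeq
where
\begin{align}
S&=\int dt\,d\theta\,\Big[V_iDx^i+\tfrac12\eta_{ab}\xi^aD\xi^b-Q
+\langle\Phi,\lambda\rangle\Big]~,\label{action}\\
S_{\rm reg}&=\frac1{4\kappa^2}\int dt\,d\theta\,\Big[g_{ij}\dot x^iDx^j
+\frac1{\hbar^2s^2}\langle\lambda,\nabla_D\lambda\rangle\Big]~.
\end{align}
Here $S$ is the action of Ref.~\cite{BBD}, up to its boundary term, and
$S_{\rm reg}$ disappears as $\kappa,s\to\infty$. The $K$-components of
$\lambda$ occur only in $S_{\rm reg}$.

\noi
Write $\psi$ for the superpartner of $x$, and drop the subscript on zero
components. The superpartners of $\xi$ and $\lambda$ enter without time
derivatives, in Gaussians of constant width. Integrating them out, and using
$\nabla_D^2=\nabla_t+\frac12F_{ij}Dx^iDx^j$ with $F$ the curvature of
$E\oplus K$, we obtain the weight $\exp(-\int dt\,{\cal L})$ with
\begin{align}
{\cal L}={}&\frac{|\dot x|^2-\langle\psi,\nabla_t\psi\rangle}{4\kappa^2}
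-\frac{\langle\lambda,(\nabla_t+\frac12F_{ij}\psi^i\psi^j)\lambda\rangle}
{4\hbar^2\kappa^2s^2}+\kappa^2s^2|\Phi|^2\nonumber\\
&-\frac i\hbar\Big[V_i\dot x^i+\tfrac12\omega_{ij}\psi^i\psi^j
+\psi^i\langle\nabla_i\Phi,\lambda\rangle\Big]\nonumber\\
&+\frac i\hbar\Big[\tfrac12\eta_{ab}\xi^a\dot\xi^b
+\tfrac12\eta^{ab}\partial_a\Omega\,\partial_b\Omega
+\psi^i\partial_i\Omega+H\Big]~.
\label{lag}
\end{align}

\noi
{\em 4.\ Super Hamiltonian}.
Eq.~(\ref{lag}) describes a Brownian particle coupled to fermions with
first order kinetic terms. These fermions are represented on $\cS$ by
$\psi=-i\kappa\gamma$, $\lambda=i\hbar\kappa s\rho$ and $\hat\xi$. Here
$\gamma$ and $\rho$ are hermitian Clifford generators for $TM$ and
$E\oplus K$, with $\gamma(v)^2=|v|^2$ and $\rho(e)^2=|e|^2$. The three sets
of generators anticommute with each other. Time evolution is then generated
by $G=\kappa^2\nabla^\dagger\nabla+{\cal V}$, where
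\begin{align}
{\cal V}={}&\kappa^2\Big[\frac{\rm scal}4
+\frac i{2\hbar}\omega_{ij}\gamma^i\gamma^j
-\frac18F_{ij\alpha\beta}\gamma^i\gamma^j\rho^\alpha\rho^\beta
+s^2|\Phi|^2-is\gamma^i\rho(\nabla_i\Phi)\Big]\nonumber\\
&+\frac\kappa\hbar\gamma^i\partial_i\hat\Omega-\frac{\hat\Omega^2}{\hbar^2}
+\frac i\hbar\hat H~.
\label{pot}
\end{align}
The scalar curvature term and the ordering of $\hat\Omega^2$ are fixed, as
usual, by supersymmetry: at $H=0$ the generator must be the square of the
supercharge. Indeed, by the Lichnerowicz formula,
\beq
G=\cQ^2+\frac i\hbar\hat H~,\qquad\cQ=A+B~,\qquad
A=\kappa\Di_s~,\qquad B=\frac i\hbar\hat\Omega~,
\label{G}
\eeq
with $\Di_s=\Di+s\rho(\Phi)$ and $\Di=-i\gamma^i\nabla_i$.

\noi
We {\em define} the integral (\ref{pathint}) in the standard way \cite{FK}.
It is the Wiener integral of the time-ordered exponential of $-{\cal V}$,
combined with parallel transport in $\cS$. For non-compact $M$ we first
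confine the paths to a bounded domain, and then let the domain exhaust $M$.

\noi
Our convergence proofs rest on one estimate. It holds on any complete
manifold, for any formally self-adjoint $A$ whose first order part is a
positive multiple of a Dirac operator. Put
$\nu_0=4\|B\|^2+\|\hat H_1\|/\hbar$, and let $e,r_1,r_2\in L^2$ satisfy
\beq
(G+\nu)e=r_1+\cQ r_2~,\qquad\nu>\nu_0~,
\label{inhom}
\eeq
as distributions. By ellipticity, the first derivatives of $e$ are locally
square integrable. Let $0\le\chi\le1$ have compact support, and write
$X=A(\chi e)$ and $C=[A,\chi]$. Then
\begin{align}
\langle\chi^2e,\cQ^2e\rangle&=\langle X+B^\dagger\chi e+Ce,~X+B\chi e-Ce\rangle~,
\nonumber\\
\langle\chi^2e,\cQ r_2\rangle&=\langle X+B^\dagger\chi e+Ce,~\chi r_2\rangle~.
\end{align}
Pair \eq{inhom} with $\chi^2e$ and take the real part, from which $H_0$
drops out. With $b=\|B\|\|\chi e\|+\|Ce\|$ this gives
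\[
\|X\|^2-2b\|X\|-b^2+\Big(\nu-\frac{\|\hat H_1\|}\hbar\Big)\|\chi e\|^2
\le\|r_1\|\|e\|+(\|X\|+b)\|r_2\|~.
\]
Since $2b\|X\|+(\|X\|+b)\|r_2\|\le\|X\|^2+\frac52b^2+\|r_2\|^2$, the terms
in $X$ cancel. Completeness lets us take $\chi\to1$ with
$\sup|d\chi|\to0$, and therefore
\beq
(\nu-\nu_0)\|e\|^2\le\|r_1\|\|e\|+\|r_2\|^2~.
\label{est}
\eeq
No regulator parameter appears in this inequality.

\noi
Define $G$ as the closure of its restriction to $C_c^\infty$. By \eq{est}
with $r_2=0$, the operator $G+\nu$ is bounded below by $\nu-\nu_0$. The same
estimate for the formal adjoint shows that its range is dense. The
Hille--Yosida theorem then gives a semigroup with
$\|e^{-tG}\|\le e^{\nu_0t}$.

\noi
We use the Trotter--Kato theorem in the following form \cite{EK}. Let $G_n$
and $G_\infty$ generate semigroups with this bound, and let $J_n$ be
uniformly bounded maps between their Hilbert spaces. Suppose that for each
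$u$ in a core of $G_\infty$ there are $f_n\in{\rm Dom}\,G_n$ with
$f_n-J_nu\to0$ and $G_nf_n-J_nG_\infty u\to0$. Then, for all $u$,
\beq
\|e^{-tG_n}J_nu-J_ne^{-tG_\infty}u\|\to0~,
\label{TK}
\eeq
uniformly for bounded $t\ge0$. On a bounded domain the Feynman--Kac formula
identifies our integral with the Dirichlet semigroup, which obeys the same
bound (take $\chi=1$). Since $C_c^\infty$ is a core, \eq{TK} shows that the
integral (\ref{pathint}) equals $e^{-tG}$.

\noi
When the $G_n$ have the form (\ref{G}), it suffices for \eq{TK} to find
$u_n,v_n\in L^2$ with
\beq
u_n-J_nu\to0~,\quad\cQ_nu_n-v_n\to0~,\quad
\cQ_nv_n+\frac i\hbar\hat Hu_n-J_nG_\infty u\to0~.
\label{crit}
\eeq
To see this, put $f_n=(G_n+\nu)^{-1}J_n(G_\infty+\nu)u$. Then $e=f_n-u_n$
solves \eq{inhom} with $r_1\to0$ and $r_2=v_n-\cQ_nu_n\to0$. By \eq{est},
$f_n-J_nu\to0$, and so $G_nf_n-J_nG_\infty u=\nu(J_nu-f_n)\to0$.

\noi
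If $G_\infty$ also has the form (\ref{G}), it is enough to have maps
$\tilde J_n$ on $C_c^\infty$ such that
\beq
{\cal O}_n\tilde J_nu-J_n{\cal O}_\infty u\to0\qquad\mbox{for}\quad
{\cal O}=1,~A,~B,~\hat H~.
\label{inter}
\eeq
In that case $u_n=\tilde J_nu$ and $v_n=\tilde J_n\cQ_\infty u$ satisfy
\eq{crit}.

\noi
{\em 5.\ The Propagator}.
We first treat a phase space $\Gamma$ with no constraints $\Phi$. Its
generator $G_\Gamma$ has $A=\kappa\Di_\Gamma$, acting on a bundle
$\cS_\Gamma$ which is locally ${\sf S}(T\Gamma)\otimes L\otimes W$. Let
\beq
\cH=\{u\in L^2(\Gamma,\cS_\Gamma):~\Di_\Gamma u=0\}~,
\eeq
let $P$ be the orthogonal projector on $\cH$, and define Toeplitz operators
on $\cH$ by $T_f=P\hat f$. If $H_0$ is unbounded, we assume that $T_{H_0}$
is essentially self-adjoint on ${\cal C}=\{u\in\cH:H_0u\in L^2\}$. A
condition of this type already occurs in Ref.~\cite{DK}. Then ${\cal C}$ is
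a core for the generator
\beq
G_\infty=(PB)^2+\frac i\hbar T_H=\frac i\hbar\Heff~,\qquad
\Heff\equiv T_H-\frac1{i\hbar}T_\Omega^2~.
\label{heff}
\eeq

\noi
Take $u\in{\cal C}$ and put $v=PBu$. By the definition of $\cH$, the space
$\Di_\Gamma C_c^\infty$ is dense in $\cH^\perp$. Given $\delta>0$, we can
therefore choose $u',v'\in C_c^\infty$ with
\[
\|\Di_\Gamma u'+(1-P)Bu\|<\delta~,\qquad
\Big\|\Di_\Gamma v'+(1-P)\Big(Bv+\frac i\hbar\hat Hu\Big)\Big\|<\delta~.
\]
For $u_\kappa=u+u'/\kappa$ and $v_\kappa=v+v'/\kappa$, each expression in
\eq{crit} has norm at most $\delta+O(1/\kappa)$. Letting $\delta$ tend to
zero slowly enough with $\kappa$, we find
\beq
\lim_{\kappa\to\infty}e^{-tG_\Gamma}u=e^{-it\Heff/\hbar}u~,\qquad u\in\cH~.
\label{lim1}
\eeq
No spectral gap or curvature bound has been used. The term
$T_\Omega^2/i\hbar$ is the exact counterpart of the term
$\frac12\{\Omega,\Omega\}$ that arises from the Gaussian integration in
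Ref.~\cite{BBD}.

\noi
{\em 6.\ The Constraint Surface}.
Next we restore $\Phi$ and send $s\to\infty$ at fixed $\kappa$ and
$\epsilon$. Near $\Sigma$ we use normal coordinates $(p,y)$, with
$p\in\Sigma$ and $y\in N_p$, and we identify fibres by parallel transport
along the normal geodesics. The volume element is
$k(p,y)\,d{\rm vol}_\Sigma\,dy$, with $k(p,0)=1$. Indices $\mu$ and $j$
refer to orthonormal frames of $T\Sigma$ and $N$. We write $\nabla_\mu$ for
the horizontal derivative defined by the connections of $N$ and
$\cS|_\Sigma$.

\noi
By the Jacobi equation, the transported normal frame is
$\partial_j+O(y^2)$. The transported tangent frame equals the horizontal
lift, up to horizontal terms $O(y)$ and vertical terms $O(y^2)$. The
connection of $\cS$ differs by $O(y)$ from the one pulled back from
$\Sigma$. Expand $\Phi=\Lambda y+\Phi_2(y)+O(y^3)$, with $\Phi_2$
quadratic, and put $Y=\sqrt s\,y$. Then
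\beq
k^{1/2}\Di_sk^{-1/2}=\sqrt s\,A_0+A_1+s^{-1/2}A_2~,
\label{expand}
\eeq
where
\begin{align}
A_0&=-i\gamma^j\frac\partial{\partial Y^j}+\rho(\Lambda Y)~,\nonumber\\
A_1&=-i\gamma^\mu\nabla_\mu+\frac i2\gamma^j\partial_jk(p,0)
+\rho(\Phi_2(Y))~.
\end{align}
The remainder $A_2$ is of first order in $\nabla_\mu$ and
$\partial/\partial Y$. Its coefficients are $O(1+|Y|^3)$, uniformly in $s$
and locally uniformly in $p$.

\noi
Take the polar decomposition $\Lambda=Um$, with $m>0$ and $U:N\to E$ an
isometry. In an eigenbasis $n_j$ of $m$ at a given point, put
$\rho^j=\rho(Un_j)$ and $\tau_j=i\gamma^j\rho^j$ (no sum). The $\tau_j$ are
commuting involutions, and
\beq
A_0^2=\sum_j\Big(-\frac{\partial^2}{\partial Y_j^2}+m_j^2Y_j^2-m_j\tau_j\Big)~.
\label{osc}
\eeq
Here the superpartners cancel the zero-point energy
$\kappa^2s\,{\rm tr}\,m(p)$. That energy diverges and depends on $p$, so no
constant subtraction could remove it. The operator (\ref{osc}) has a gap
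$2\min m_j$. Its kernel consists of the states $\varphi u$, where
$\varphi\propto e^{-\langle Y,mY\rangle/2}$ is normalized and $u$ lies in the
smooth subbundle
\beq
\cS_\Sigma=\{u\in\cS|_\Sigma:~\gamma(n)u=i\rho(Un)u~\mbox{ for all }n\in N\}~.
\eeq
Let $\pi$ project on $\cS_\Sigma$, and $\Pi$ on the kernel of $A_0$.

\noi
The bundle $\cS_\Sigma$ is locally
${\sf S}(T\Sigma\oplus K)\otimes L\otimes W$, and the projected connection
is the natural one. To check the latter, suppose first that $\Sigma$ is
totally geodesic and $U$ is parallel. The normal connection then acts
through $\gamma^j\gamma^l+\rho^j\rho^l$ with $j\ne l$, which annihilates
$\cS_\Sigma$. In general there are extra terms $\gamma^\mu\gamma^j$ and
$\rho^j\rho^l$ with $j\neq l$. Each anticommutes with $\tau_j$, and so
vanishes between two projectors $\pi$.

\noi
For the same reason $\pi\gamma^j\pi=\pi\rho^j\pi=0$. Also
$\int\varphi\nabla_\mu\varphi\,dY=0$, since $\varphi$ is real and
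normalized. Hence
\beq
\Pi A_1(\varphi u)=\varphi\,\Di_\Sigma u~,
\eeq
where $\Di_\Sigma$ is the Dirac operator of $\cS_\Sigma$. The rest of
$A_1(\varphi u)$ is removed by the correction
\beq
u_1=-A_0(A_0^2)^{-1}(1-\Pi)A_1(\varphi u)~.
\eeq
This is $\varphi$ times a polynomial in $Y$ with smooth coefficients,
because $A_0^2$ preserves such functions of bounded degree and has a kernel
of constant rank. It contains no derivative of $u$, because $\gamma^\mu$
commutes with $\pi$ and $(1-\pi)\nabla_\mu u=(\nabla_\mu\pi)u$.

\noi
Let $\chi_0$ be a cutoff in the tubular neighbourhood, equal to one near
$\Sigma$, and let $r={\rm rank}\,E$. Define
\beq
J_su=c_s\,s^{r/4}k^{-1/2}\chi_0\,\varphi u~,\qquad
\tilde J_su=s^{r/4}k^{-1/2}\chi_0\,(\varphi u+s^{-1/2}u_1)~,
\eeq
where $c_s(p)$ is chosen to make $J_s$ an isometry. The effects of $\chi_0$
and of $c_s-1$ are exponentially small. For $u$ supported in a fixed compact
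set, \eq{expand} now gives
\beq
\|\tilde J_su-J_su\|\le\frac C{\sqrt s}\|u\|~,\qquad
\|\Di_s\tilde J_su-J_s\Di_\Sigma u\|\le\frac C{\sqrt s}\|u\|_{H^1}~.
\label{quasi}
\eeq
The matrices $B$ and $\hat H$ commute with $\pi$, and they differ by $O(y)$
from their values on $\Sigma$. Thus \eq{inter} holds, and
\beq
\lim_{s\to\infty}\|e^{-tG}J_su-J_se^{-tG_\Sigma}u\|=0~,
\label{lim2}
\eeq
where $G_\Sigma$ has $A=\kappa\Di_\Sigma$. The functions $\Phi$ and the
extrinsic geometry of $\Sigma$ have disappeared. The matrix
$\{\Phi,\Phi\}$ was never used.

\noi
{\em 7.\ Gauge Orbits}.
On $\Sigma$ there remain two sets of fermions along $K$, one from $\psi$
and one from $\lambda$. Together they act on differential forms along the
orbits, by
\beq
\gamma(e)=i(e\wedge-\,\iota_e)~,\qquad\rho(e)=e\wedge+\,\iota_e~,\qquad e\in K~.
\eeq
Hence $\cS_\Sigma=\bigwedge K^*\otimes\cS'$, where $\cS'$ is locally
$q^*{\sf S}(T\Gamma)\otimes L\otimes W$. The curvature of the natural
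connection on $\cS'$ vanishes when contracted with $K$. Our
Bohr--Sommerfeld condition is that its holonomy along the orbits be trivial,
which is automatic for simply connected orbits. Then $\cS'=q^*\cS_\Gamma$ as
a bundle with connection, and this defines $\cS_\Gamma$.

\noi
Let $\mu$ now label the horizontal lift of an orthonormal frame of $\Gamma$.
Apply the Koszul formula to the metric (\ref{metric}), in an orthonormal
frame. Connection coefficients with three vertical indices scale as
$\epsilon^{-1}$. Those with exactly one vertical index scale as $\epsilon$,
and all others are independent of $\epsilon$. This gives the decomposition
\cite{BC}
\beq
\Di_\Sigma=\frac1\epsilon(d_K+d_K^\dagger)
-i\gamma^\mu\Big(\nabla_\mu+\frac12h_\mu\Big)+\epsilon{\cal R}~.
\label{adia}
\eeq
Here $d_K$ is the exterior derivative along the orbits, $\nabla$ is the
product connection, and ${\cal R}$ is a fixed matrix function. The function
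$h_\mu$ is the logarithmic rate of change of the orbit volume form in the
direction $\mu$.

\noi
Let ${\sf v}$ be the volume of the orbit. The orbit average of $h_\mu$ is
$\bar h_\mu=\partial_\mu\ln{\sf v}$. The map
$J_\epsilon u={\sf v}^{-1/2}\,1\otimes q^*u$ is an isometry, and for
$u\in C_c^\infty$ \eq{adia} gives
\beq
\Di_\Sigma J_\epsilon u=J_\epsilon\Di_\Gamma u
-\frac i2(h_\mu-\bar h_\mu)J_\epsilon\gamma^\mu u+O(\epsilon)~.
\label{adia2}
\eeq
Since the orbits are compact and connected, the equation
$d_K^\dagger d_Kf_\mu=\frac12(h_\mu-\bar h_\mu)$ has a unique solution of
zero average, which is smooth on $\Sigma$. Put
\beq
\tilde J_\epsilon u=J_\epsilon u
+i\epsilon\,{\sf v}^{-1/2}\,d_Kf_\mu\otimes q^*(\gamma^\mu u)~.
\eeq
The first term of \eq{adia}, acting on this correction, cancels the middle
term of \eq{adia2}. Since $B$ and $\hat H$ are constant along the orbits,
\eq{inter} holds with errors $O(\epsilon)$. Therefore
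\beq
\lim_{\epsilon\to0}\|e^{-tG_\Sigma}J_\epsilon u-J_\epsilon e^{-tG_\Gamma}u\|=0~.
\label{lim3}
\eeq

\noi
Combining eqs.~(\ref{lim1}), (\ref{lim2}) and (\ref{lim3}), we reach the
main result. {\em Assume the setting of Section 2, the Bohr--Sommerfeld
condition, and essential self-adjointness of $T_{H_0}$ on ${\cal C}$. Then
the superfield integral (\ref{pathint}) satisfies
\beq
\lim_{\kappa\to\infty}\,\lim_{\epsilon\to0}\,\lim_{s\to\infty}
\Big\|e^{-tG}J_sJ_\epsilon u-J_sJ_\epsilon\,e^{-it\Heff/\hbar}u\Big\|=0
\label{main}
\eeq
for every $u\in\cH$, uniformly for bounded $t\geq0$.} The limiting dynamics
involves only data on $\Gamma$. It does not depend on the choice of
constraint functions, on the metric away from $\Sigma$, on $g_K$, or on the
complement to $K$. For $\Omega=0$ and hermitian $\hat H$ it is unitary. No
gauge condition was chosen, so \eq{main} holds even when $q$ has no global
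section, that is, in the presence of a Gribov obstruction.

\noi
{\em 8.\ Reducible Constraints}.
Now let the zero set $\Sigma$ be a submanifold, and let the constraints be
reducible of stage $n$. This means that there are bundles
$E_0=E,E_1,\ldots,E_n$ and maps $Z_l:E_{l-1}\to E_l$ with $Z_1\Phi=0$ on
$M$, such that
\beq
0\longrightarrow N\stackrel{\nabla\Phi}{\longrightarrow}E_0
\stackrel{Z_1}{\longrightarrow}E_1\longrightarrow\cdots
\stackrel{Z_n}{\longrightarrow}E_n\longrightarrow0
\label{exact}
\eeq
is exact on $\Sigma$. The relations $Z_{l+1}Z_l=0$ are not required off
$\Sigma$. Reducible second class systems have been made irreducible before
by enlarging the phase space \cite{Biz}. With superfields, one field per
stage is enough, and the new variables need no Poisson bracket. Give each
$E_l$ a metric and a compatible connection. Let $\phi_0$ be the $E$-component
of $\lambda$, introduce superfields $\phi_l\in E_l$ of Grassmann parity
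$l+1$, and replace the last term of \eq{action} by
\beq
\langle\Phi,\phi_0\rangle+\sum_{l=1}^n\langle\phi_l,Z_l\phi_{l-1}\rangle~.
\label{red}
\eeq

\noi
We regard the bosonic fields $\phi_1,\phi_3,\ldots$ as fibre coordinates on
the total space $\tilde M$ of $E_1\oplus E_3\oplus\cdots$. The connection
gives $\tilde M$ a complete metric, and we pull back $\omega$, $Q$ and $K$.
This is allowed because non-degeneracy of $\omega$ on $M$ was never used.
The fermionic fields $\phi_0,\phi_2,\ldots$ are multipliers for the
constraints
\beq
\tilde\Phi=\big(\Phi+Z_1^\dagger\phi_1~,~Z_2\phi_1+Z_3^\dagger\phi_3~,~
Z_4\phi_3+Z_5^\dagger\phi_5~,~\ldots\big)~.
\eeq
Since $Z_1\Phi=0$, we have
$|\Phi+Z_1^\dagger\phi_1|^2=|\Phi|^2+|Z_1^\dagger\phi_1|^2$. So every zero
of $\tilde\Phi$ lies over $\Sigma$. Let $\partial$ denote the differential of
the exact complex (\ref{exact}). Then
\beq
\partial+\partial^\dagger:~N\oplus E_1\oplus E_3\oplus\cdots
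\longrightarrow E_0\oplus E_2\oplus\cdots
\eeq
is an isomorphism. Over $\Sigma$, the map $\tilde\Phi$ is the restriction of
$\partial+\partial^\dagger$ to $E_1\oplus E_3\oplus\cdots$, so it vanishes
only on the zero section. There its normal derivative is
$\partial+\partial^\dagger$ itself.

\noi
Thus $\tilde\Phi$ is an irreducible set of constraints, with the same
surface $\Sigma$ and the same induced metric. With the regulator and the
bundle (\ref{bundle}) built on $\tilde M$, {\em \eq{main} holds for
constraints of any finite stage of reducibility.}

\noi
{\em 9.\ Partition Function}.
With periodic boundary conditions the integral (\ref{pathint}) is
${\rm Str}\,e^{-tG}$. Its convergence needs more than \eq{main}. We take
the situation of Ref.~\cite{BBD}, in which $\Phi$ is second class and any
first class constraints are contained in $\Omega$. Let $\Sigma=\Gamma$ be
compact, of dimension $2d>0$, and let $\hat H$ be bounded.

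\noi
For compact $M$ nothing more is required. For non-compact $M$ we assume that
$|\Phi|^2\ge c(1+|\nabla\Phi|)$ outside a compact set, and that the $j$-th
eigenvalue of $\Di^2+|\Phi|^2+1$ is at least $cj^{2\beta}$, with
$c,\beta>0$. These assumptions cover Section 8 when the original $M$ is
compact and the $E_l$ are trivial with their flat connections. Indeed,
$|\tilde\Phi|$ is then bounded away from zero outside a compact set, and it
suffices to multiply $\tilde\Phi$ by $1+|\phi_1|^2+|\phi_3|^2+\cdots$.

\noi
We first show that the range of $J_s$ captures all states of low energy. Put
$\delta=s^{-2/5}$. Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for
$|y|\le\delta$, $\chi_1=0$ outside $|y|<2\delta$, and
$|d\chi_i|\le C/\delta$. Then
\[
\|\Di_su\|^2\ge\|\Di_s\chi_1u\|^2+\|\Di_s\chi_2u\|^2-Cs^{4/5}\|u\|^2~.
\]
On the support of $\chi_2$ we have $|\Phi|^2\ge c\delta^2(1+|\nabla\Phi|)$.
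Since
\beq
\Di_s^2\ge\Di^2+s^2|\Phi|^2-Cs|\nabla\Phi|~,
\label{lower}
\eeq
it follows that $\|\Di_s\chi_2u\|^2\ge s\|\chi_2u\|^2$ for large $s$.

\noi
For $w=\chi_1u$ we use the Lichnerowicz formula and keep only the normal
derivatives:
\[
\|\nabla w\|^2\ge(1-C\delta)\|\partial_y(k^{1/2}w)\|^2-C\delta^{-1}\|w\|^2~.
\]
The potential in $\Di_s^2$ differs from that in $sA_0^2$ by
$O(s^2\delta^3+s\delta+1)=O(s^{4/5})$. The potential in $sA_0^2$ is bounded
below by $-Cs$. Hence
\[
\|\Di_sw\|^2\ge(1-C\delta)\,s\,\|A_0k^{1/2}w\|^2-Cs^{4/5}\|w\|^2~.
\]
The gap in \eq{osc} and the inequality $1-\chi_1\le\chi_2$ now give
\beq
\|(1-J_sJ_s^\dagger)u\|\le Cs^{-1/10}\big(\|\Di_su\|+\|u\|\big)~.
\label{conc}
\eeq

\noi
Let $R_s=(\Di_s-i)^{-1}$ and $R_\Sigma=(\Di_\Sigma-i)^{-1}$. By \eq{quasi},
$\|R_sJ_s-J_sR_\Sigma\|=O(s^{-1/2})$. By \eq{conc},
$\|(1-J_sJ_s^\dagger)R_s^\dagger\|=O(s^{-1/10})$. Together these yield
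\beq
\|R_s-J_sR_\Sigma J_s^\dagger\|\le Cs^{-1/10}~.
\label{norm}
\eeq
With Weyl's law on $\Sigma$, this bounds the $j$-th singular value of $R_s$
by $C(j^{-1/2d}+s^{-1/10})$. On the other hand, \eq{lower} implies
$Cs(\Di_s^2+1)\ge\Di^2+|\Phi|^2+1$, which bounds the same singular value by
$Cs^{1/2}j^{-\beta}$. Use the first bound for $j^\beta\le s$ and the second
for $j^\beta>s$. The singular values then decay like a fixed power of $j$,
uniformly in $s$. Thus $(A-i)^{-1}$ is bounded in a Schatten norm
$\|\cdot\|_p$, for some integer $p$, uniformly for $\kappa\ge1$ and large
$s$.

\noi
Let $P_s$ be the spectral projector of $\Di_s$ for a fixed closed interval
around zero that contains no other eigenvalue of $\Di_\Sigma$. By \eq{norm},
$\|P_s-J_sPJ_s^\dagger\|\to0$. So $P_s\tilde J_s$ maps $\cH$ onto the range
of $P_s$ with a uniformly bounded inverse, and \eq{quasi} gives
$\|\Di_sP_s\|=O(s^{-1/2})$. If $\kappa\to\infty$ with $\kappa^2/s\to0$, we
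conclude that, for non-real $\zeta$,
\beq
\|(A-\zeta)^{-1}+\zeta^{-1}J_sPJ_s^\dagger\|\to0~.
\label{res}
\eeq

\noi
It remains to include $B$ and $\hat H$. The operators $J_s^\dagger BJ_s$ and
$J_s^\dagger\hat HJ_s$ converge in norm to the restrictions of $B$ and
$\hat H$. A Neumann series in $B$ therefore extends \eq{res} to
$(\cQ\mp\zeta)^{-1}$ for $|{\rm Im}\,\zeta|>\|B\|$, and hence to the
product $(\cQ^2-\zeta^2)^{-1}$. A second Neumann series adds $\hat H$:
\[
\|(G-\zeta^2)^{-1}-J_s(G_\infty-\zeta^2)^{-1}PJ_s^\dagger\|\to0~.
\]
For a sufficiently large fixed $\nu$, both series converge uniformly outside
the sector $|\arg(\zeta^2+\nu)|<\pi/4$. In that region $(G-\zeta^2)^{-1}$ is
$(A-i)^{-1}$ times a uniformly bounded operator.

\noi
Now take the Cauchy integral along the boundary of the sector. For $t>0$,
the difference $e^{-tG}-J_se^{-tG_\infty}PJ_s^\dagger$ tends to zero in
operator norm and stays bounded in $\|\cdot\|_p$. It therefore tends to zero
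in $\|\cdot\|_{2p}$. Writing each semigroup as a product of $2p$ equal
factors and using H\"older's inequality, we obtain convergence in trace
norm. Hence, {\em for $t>0$,}
\beq
{\cal Z}\equiv\lim_{\kappa\to\infty,~\kappa^2/s\to0}{\rm Str}\,e^{-tG}
={\rm Str}_\cH\exp\Big[-\frac{it}\hbar
\Big(T_H-\frac1{i\hbar}T_\Omega^2\Big)\Big]~.
\label{Z}
\eeq
If the zero modes of $\Di_\Sigma$ all have the same spinor chirality, then
so does the range of $P_s$ for large $s$. As $\Di_s$ reverses chirality,
$\Di_sP_s=0$. In that case $\kappa$ and $s$ may tend to infinity at any
relative rate.

\noi
Eq.~(\ref{Z}) contains a finite-$\hbar$ form of the Fradkin--Vilkovisky
theorem \cite{BFV}. Let $\Omega$ and $H$ have ghost numbers $1$ and $0$, and
assume that there is no anomaly: $T_\Omega^2=[T_\Omega,T_H]=0$. Add to $Q$ a
bounded gauge fermion $\Psi$ of ghost number $-1$. This changes $\Heff$ by
$-([T_\Omega,T_\Psi]_++T_\Psi^2)/i\hbar$. The term $T_\Psi^2$ strictly lowers
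the ghost number, and so drops out of the supertrace. The remaining
Hamiltonian commutes with $T_\Omega$ and acts on its cohomology as $T_H$
does. Thus ${\cal Z}$ is the supertrace of $e^{-itT_H/\hbar}$ over the BRST
cohomology, for every such $\Psi$.

\noi
To recover the measure of Ref.~\cite{BBD}, take $\Sigma$ connected and omit
the odd variables. Let $\hbar\to0$ through values for which $\cS_\Sigma$ is
a fixed bundle twisted by growing powers of one line bundle. It is known
\cite{MM,DLM} that $\cH$ then has a single chirality for small $\hbar$, and
that
\begin{gather}
T_fT_h=T_{fh}+O(\hbar)~,\qquad
[T_f,T_h]=i\hbar T_{\{f,h\}_D}+O(\hbar^2)~,\nonumber\\
(2\pi\hbar)^d\,{\rm Tr}\,T_f=\int_\Sigma f\,\frac{\omega^d}{d!}+O(\hbar)~.
\end{gather}
We have used that the Poisson bracket of $\Sigma$ is the Dirac bracket.
Duhamel's formula gives $e^{-i\sigma T_H}=T_{\exp(-i\sigma H)}+O(\hbar)$ at
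fixed $\sigma=t/\hbar$. For symplectic $M$ and irreducible $\Phi$ we thus
find, up to an orientation sign,
\beq
(2\pi\hbar)^d{\cal Z}=\int_Mdx~{\rm Pf}(\omega)\,\delta(\Phi)\,
{\rm Pf}\{\Phi,\Phi\}\,e^{-i\sigma H}+O(\hbar)~.
\eeq
The corrections are in general non-zero. At $H=0$, for example, \eq{Z} and
the Atiyah--Singer theorem give the exact value
${\cal Z}=\pm\int_\Sigma e^{\omega/2\pi\hbar}\hat A(\Sigma)$.

\noi
{\em 10.\ Conclusions}.
With a supersymmetric regulator, the superfield integral of
Ref.~\cite{BBD} defines a quantum theory on the reduced phase space at
finite $\hbar$. The superpartners that formally produce the Pfaffians also
cancel the zero-point energies of the unphysical directions. For this reason
one action serves for second class, mixed and reducible constraints.

\noi
Some restrictions remain. We have taken $\Phi$ to depend only on the even
variables, the odd sector to be flat, and $\hat\Omega$ to be bounded. The
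formal argument of Ref.~\cite{BBD} needs none of these assumptions. We have
also required the gauge orbits generated by $\Phi$ to be compact. Finally,
the limit depends on the metric $g_\Gamma$, which plays the part of a
polarization and an operator ordering. For non-compact $\Gamma$ this choice
also governs the size of $\cH$.

\begin{thebibliography}{99}
\bibitem{super}I.A.~Batalin, K.~Bering and P.H.~Damgaard, Nucl.~Phys.\
{\bf B515} (1998) 455, hep-th/9708140.
\bibitem{BBD}I.A.~Batalin, K.~Bering and P.H.~Damgaard, {\em Superfield
Formulation of the Phase Space Path Integral}, hep-th/9810235.
\bibitem{sen}E.S.~Fradkin, in {\em Proc.\ X Winter School of Theoretical
Physics}, Karpacz (1973).\newline
P.~Senjanovic, Ann.~Phys.\ {\bf 100} (1976) 227.
\bibitem{later}M.A.~Grigoriev and P.H.~Damgaard, hep-th/9911092.\newline
I.A.~Batalin and R.~Marnelius, hep-th/0106087.\newline
I.A.~Batalin and K.~Bering, hep-th/0401169.
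\bibitem{DK}I.~Daubechies and J.R.~Klauder, J.~Math.~Phys.\ {\bf 26} (1985)
2239.
\bibitem{kahler}L.~Charles, Helv.~Phys.~Acta {\bf 72} (1999) 341.\newline
B.G.~Bodmann, math-ph/0207026.\newline
H.~Yamashita, arXiv:2208.12446.
\bibitem{KS}J.R.~Klauder and S.V.~Shabanov, hep-th/9702102.\newline
S.V.~Shabanov and J.R.~Klauder, quant-ph/9805014.\newline
J.R.~Klauder, hep-th/0003297.
\bibitem{Ana}C.~Anastopoulos, gr-qc/0411130.
\bibitem{AG}L.~Alvarez-Gaum\'e, Commun.~Math.~Phys.\ {\bf 90} (1983)
161.\newline
D.~Friedan and P.~Windey, Nucl.~Phys.\ {\bf B235} (1984) 395.
\bibitem{loc}E.~Witten, J.~Diff.~Geom.\ {\bf 17} (1982) 661.\newline
J.-M.~Bismut and G.~Lebeau, Publ.~Math.~IH\'ES {\bf 74} (1991) 1.\newline
For general Dirac operators see M.~Maridakis, arXiv:2110.11654.
\bibitem{BC}J.-M.~Bismut and J.~Cheeger, J.~Amer.~Math.~Soc.\ {\bf 2} (1989)
33.
\bibitem{BU}D.~Borthwick and A.~Uribe, Math.~Res.~Lett.\ {\bf 3} (1996) 845.
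\bibitem{MM}X.~Ma and G.~Marinescu, {\em Toeplitz Operators on Symplectic
Manifolds}, arXiv:0806.2370.
\bibitem{BFV}E.S.~Fradkin and G.A.~Vilkovisky, Phys.~Lett.\ {\bf B55} (1975)
224.\newline
I.A.~Batalin and G.A.~Vilkovisky, Phys.~Lett.\ {\bf B69} (1977) 309.
\bibitem{FK}J.-M.~Bismut, J.~Funct.~Anal.\ {\bf 57} (1984) 56.\newline
F.~Hanisch and M.~Ludewig, arXiv:1709.10027.
\bibitem{EK}S.N.~Ethier and T.G.~Kurtz, {\em Markov Processes:
Characterization and Convergence}, Wiley (1986), Chapter 1, Theorem 6.1.
\bibitem{Biz}C.~Bizdadea, E.M.~Cioroianu, I.~Negru, S.O.~Saliu, S.C.~Sararu
and O.~Balus, arXiv:0904.1677.
\bibitem{DLM}X.~Dai, K.~Liu and X.~Ma, {\em On the Asymptotic Expansion of
Bergman Kernel}, math/0404494.
\end{thebibliography}
\end{document}
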